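\documentclass[a4paper,10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{war}[thm]{Warning}
\newtheorem*{war*}{Warning}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\psh}{\mathsf{Psh}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Bool}{\mathbb{B}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\op}{^{\mathrm{op}}}
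\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}

\title{A classification of the fragments of geometric logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a syntax for the formulas of every slicing-preserving fragment of geometric logic, and classify the resulting classes of formulas by clones. Those closed under directed disjunction are listed explicitly in terms of finite simple groups. We also list the doctrines of all quantifier-free fragments of coherent logic.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In 1941 Post listed all the fragments of classical propositional logic \cite{Post}. For geometric logic we have only a few examples, chiefly the essentially algebraic, disjunctive, regular and coherent fragments \cite[D1]{Elephant}. Garner and Lack treated their syntactic categories uniformly through lex colimits \cite{GL}. Di Liberti and Ye then proposed a general definition \cite{DLY25}: a \emph{logic} is a class $\Hh$ of geometric morphisms, and its doctrine $\T^\Hh$ consists of the geometric constructions that commute with the direct images of these morphisms. This framework has been used to study Craig interpolation \cite{DLY26} and conceptual completeness \cite{DTYa}.

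Two problems have accompanied the definition. A logic in this sense comes with no syntax \cite[\S 7.3]{DLY25}, which \cite{DTYb} regards as its main defect. And there is no classification, so that one cannot say which logics a general theorem is about. The paper \cite[\S 5]{DLY26} calls for one.

\textbf{This paper solves both problems for formulas.} By the \emph{fragment} of $\Hh$ we mean the class of geometric formulas, over essentially algebraic theories, that belong to $\T^\Hh$. Each geometric formula has the form $\bigvee_i\exists y_i.\psi_i(x,y_i)$ with $\psi_i$ essentially algebraic, and the definable operations on its witnesses $y_i$ form a many-sorted clone. This clone decides to which logics the formula belongs.

\begin{thm*}[\ref{syntax} and \ref{classification}]
Each logic determines a class of clones, and a formula belongs to the logic iff its witnesses definably form an algebra for one of them. Below any infinite cardinal bound, this gives an order isomorphism between fragments and saturated classes of clones.
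\end{thm*}

Saturation is an inductive closure condition that does not mention geometric morphisms. In the presence of directed disjunctions we can compute it completely.

\begin{thm*}[\ref{directed}]
The fragments closed under directed disjunction are classified by three independent choices:
\begin{enumerate}
\item whether falsum is allowed;
\item whether binary disjunction is allowed;
\item either no quantifier at all, or a set of finite simple groups closed under simple subquotients.
\end{enumerate}
In the last case, one may quantify over those witnesses on which there is a $K$-invariant operation for every group $K$ in the set.
\end{thm*}

\subsection*{Contributions and structure of the paper}

Section \ref{sec:covers} describes $\T^\Hh$ through a system of covers, and Section \ref{sec:clones} proves the first theorem above. Section \ref{sec:coherent} specialises it to coherent logic, where saturation is expressed by minion homomorphisms and one explicit product $\ltimes$.

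\begin{thm*}[\ref{coherent}, \ref{count} and \ref{csp}]
The fragments of coherent logic are classified by falsum, disjunction and a $\ltimes$-closed class of one-sorted clones. Over countable theories, regular logic alone has $2^{2^{\aleph_0}}$ fragments. The quantifiers attached to a family of clones on finite sets generate regular logic iff one of these clones has a minion homomorphism to the projections.
\end{thm*}

Section \ref{sec:directed} treats directed disjunctions. It ends with an analogue of Post's completeness criterion, in which all but two of the maximal fragments are indexed by the primes (Corollary \ref{post}).

A doctrine constructs sorts as well as formulas, so different doctrines can have the same fragment. Section \ref{sec:sorts} determines all the doctrines in the quantifier-free part of coherent logic.

\begin{thm*}[\ref{doctrines}]
There are three quantifier-free subcoherent doctrines without disjunction. Those with disjunction are classified by falsum, by one of three gluing levels, and, at the two higher levels, by a class of finite groups closed under subgroups and extensions.
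\end{thm*}

\subsection*{Comments and further directions}

The closest earlier work is \cite{DTYb}, which sets up a Galois connection between logics and doctrines and poses the classification of doctrines as a problem. Preservation under global sections was studied earlier by Volger \cite{Volger}. The comparison of clones by height one identities comes from \cite{BOP,BBKO}, and our product $\ltimes$ is modelled on the Maltsev product \cite{FM}. Invariant operations and finite simple groups appear in the minion homomorphism order in \cite{MS}. Our covers can be read as choice principles. In set theory such principles have been related to finite groups by Mostowski \cite{Mostowski}, to torsors by Blass \cite{Blass}, and to cyclic polymorphisms in \cite{KTV}. Section \ref{sec:sorts} borrows the Nisnevich topology \cite{Nisnevich} and the idea of Galois stratification \cite{FS} from algebraic geometry.

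We do not classify the \emph{sorts} of every logic. Outside the range of Section \ref{sec:sorts}, our results determine the formulas of $\T^\Hh$ and leave open how many doctrines share them. We also do not know whether Corollary \ref{csp} holds for clones on infinite sets.

\begin{war*}
As in \cite{DLY26}, we consider logics whose doctrine preserves slicing. This includes every logic with an \'etale map classifier \cite[\S 4.2]{DLY26}. Topoi are Grothendieck topoi, and the metatheory is ZFC.
\end{war*}

\section{From logics to covers}\label{sec:covers}

This section reduces membership in $\T^\Hh$ to a statement about epimorphic families (Proposition \ref{criterion}).

\subsection{Logics, formulas and slicing}

Let $\C$ be a small lex category, identified with the representables in $\psh(\C)$. A \emph{model} of $\C$ in a topos $\mc A$ is a lex functor $x:\C\to\mc A$. For $W\in\psh(\C)$ we write $W(x)$ for the colimit of $x$ over $\C/W$, so that $W\mapsto W(x)$ is the inverse image functor corresponding to $x$.

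\begin{defn}[Doctrine and fragment]
A geometric morphism $f:\mc A\to\mc B$ \emph{preserves} $W$ if the comparison
\[\gamma:W(f_*x)\to f_*W(x)\]
is invertible for every model $x$ in $\mc A$. For a logic $\Hh$, the category $\T^\Hh(\C)$ consists of the presheaves preserved by all $f\in\Hh$ \cite[\S 4.1]{DLY26}. A \emph{formula} over $\C$ is a subpresheaf $\varphi$ of a representable. It \emph{belongs to} $\Hh$ if $\varphi\in\T^\Hh(\C)$. These formulas make up the \emph{fragment} of $\Hh$.
\end{defn}

Clearly $\T^\Hh$ contains the representables and is closed under finite limits and under left Kan extension along lex functors. It \emph{preserves slicing} if, for $a\in\C$, an object $Y\to a$ lies in $\T^\Hh(\C/a)$ exactly when $Y\in\T^\Hh(\C)$. The \emph{slices} of $f$ are the morphisms $f/B:\mc A/f^*B\to\mc B/B$, with direct image $Z\mapsto B\times_{f_*f^*B}f_*Z$.

\begin{lem}\label{slicing}
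If $\Hh$ is closed under slices, then $\T^\Hh$ preserves slicing. If $\T^\Hh$ preserves slicing, then closing $\Hh$ under slices does not change $\T^\Hh$.
\end{lem}
\begin{proof}
A model of $\C/a$ is a model $x$ of $\C$ with a global element of $x(a)$, and $Y\to a$ is evaluated by taking the fibre of $Y(x)\to x(a)$. So $Y\in\T^\Hh(\C)$ always implies $(Y\to a)\in\T^\Hh(\C/a)$. For $B=f_*x(a)$, the counit makes $x$ a model of $\C/a$ in $\mc A/f^*B$. The comparison for $f/B$ at this model is $\gamma:Y(f_*x)\to f_*Y(x)$, seen over $B$. This proves the first claim.

For the second, let $W\in\T^\Hh(\C)$ and let $x$ be a model in $\mc A/f^*B$. It factors through $\C'/f^*B$ for a small full lex subcategory $\iota:\C'\hookrightarrow\mc A$. The left Kan extension $Y\to f^*B$ of $W$ lies in $\T^\Hh(\C'/f^*B)$, so $Y\in\T^\Hh(\C')$. Pulling back the isomorphism $Y(f_*\iota)\to f_*Y(\iota)$ along $B\to f_*f^*B$ gives the comparison for $f/B$ at $x$.
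\end{proof}

\begin{war}
From now on every logic contains the identities and is closed under slices. To \emph{adjoin a topos} $\mc A$ to a logic is to add the morphism $\Gamma:\mc A\to\Set$ and its slices. These slices are powers of $\Gamma$, so they impose no further conditions.
\end{war}

\subsection{The covers of a logic}

\begin{defn}
A small family $(X_i\to Y)$ in a topos $\E$ is an \emph{$\Hh$-cover} if $(f_*x^*X_i\to f_*x^*Y)$ is jointly epic for all $f:\mc A\to\mc B$ in $\Hh$ and all $x:\mc A\to\E$.
\end{defn}

We use the following rules without further mention.

\begin{lem}
$\Hh$-covers are jointly epic and include the isomorphisms. They are stable under inverse images, pullback and composition, and a family refined by an $\Hh$-cover is an $\Hh$-cover. A family over $Y$ is an $\Hh$-cover in $\E$ iff it is an $\Hh$-cover of $1$ in $\E/Y$.
\end{lem}
\begin{proof}
Only the last ``if'' needs an argument. Given $f$ and $x$, put $B=f_*x^*Y$. The counit lifts $x$ to a morphism $\mc A/f^*B\to\E/Y$. Its inverse image followed by $(f/B)_*$ sends $X_i\to Y$ to $f_*x^*X_i\to B$.
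\end{proof}

\begin{prop}\label{criterion}
Let $(a_i\to W)$ be a jointly epic family of representables. Then $W\in\T^\Hh(\C)$ iff this family is an $\Hh$-cover and all the formulas $a_i\times_Wa_j\subseteq a_i\times a_j$ belong to $\Hh$. If $W$ is a formula, the first condition suffices.
\end{prop}
\begin{proof}
The objects $f_*x(a_i)$ cover $W(f_*x)$, so $\gamma$ is epic iff they cover $f_*W(x)$. For the same reason, $\gamma$ is monic iff their pairwise fibre products over $W(f_*x)$ and over $f_*W(x)$ agree. This says that the comparisons for the $a_i\times_Wa_j$ are invertible. If $W\subseteq a$, then $\gamma$ is a map between subobjects of $f_*x(a)$, hence monic.
\end{proof}

\begin{cor}[Testing on a diagram]\label{test}
Let $W\in\T^\Hh(\C)$, let $(a_i\to W)$ be as above, and put $\D=\C/W$. For every small diagram $F:\I\op\to\D$, the functors $\D(F-,a_i)$ form an $\Hh$-cover of $1$ in $[\I,\Set]$.
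\end{cor}
\begin{proof}
Restriction along $F$ is an inverse image functor on $\psh(\D)\simeq\psh(\C)/W$.
\end{proof}

\begin{defn}[Connectives]
A logic has \emph{falsum} if the empty family $\Hh$-covers $0$. It has \emph{disjunction} if any two subobjects $\Hh$-cover their union. It has \emph{directed disjunctions} if every nonempty directed family of subobjects $\Hh$-covers its union.
\end{defn}

By Proposition \ref{criterion}, these conditions say that the generic formulas $\bot$, $p\vee q$ and $\bigvee_ip_i$ belong to $\Hh$. The last is taken over the theory with axioms $p_i\vdash p_j$ for $i\le j$ in a directed poset.

\begin{lem}\label{span}
Let $W\in\T^\Hh(\C)$. Suppose that $\C/W$ contains a span $c\leftarrow b\to c'$, and that no object of $\C/W$ receives maps from both $c$ and $c'$. Then $\Hh$ has disjunction.
\end{lem}
\begin{proof}
Test on the span. The topos $[\I,\Set]$ classifies two subterminal objects with union $1$, the generic ones being the representables at $c$ and $c'$. Each $\D(F-,a_i)$ is empty at $c$ or at $c'$, so it maps to one of them.
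\end{proof}

\subsection{Connected logics and gluing}

Let $U\subseteq Y$ in a topos $\E$. A statement about objects over $Y$ holds \emph{over $U$} if it holds after restriction to $\E/U$. It holds \emph{off $U$} if it holds after restriction to the closed complement of $U$ in $\E/Y$. The two restrictions are jointly conservative. The \emph{strata} of a chain $0=U_0\subseteq\dots\subseteq U_n=Y$ are the closed complements of $U_{k-1}$ in $\E/U_k$.

For $X\to Y$, let $X^U$ be the pushout of $X\leftarrow X\times_YU\to U$. This is $i_*i^*X$, where $i$ is the closed inclusion complementary to $U$. The map $X\to X^U$ is invertible off $U$, and $X^U\to Y$ is invertible over $U$.

Let $\Hh^c$ be the logic of all composites $fi$ with $f\in\Hh$ and $i$ a closed inclusion. We call $\Hh$ \emph{connected} if $\Hh=\Hh^c$.

\begin{lem}\label{connected}
The category $\T^{\Hh^c}(\C)$ consists of the connected objects of $\T^\Hh(\C)$. In particular, $\Hh$ and $\Hh^c$ have the same nonempty formulas.
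\end{lem}
\begin{proof}
The direct image of a closed inclusion preserves connected colimits, so it preserves every connected $W$. Conversely, $\Hh^c$ contains the inclusion of the degenerate topos in $\Set$, whose comparison map is $\pi_0W\to1$. A nonempty formula $\varphi$ is connected because $\C/\varphi$ has binary products.
\end{proof}

\begin{lem}[Gluing]\label{glue}
Let $\Hh$ be connected. If $X\to Y$ is an $\Hh$-cover off $U$, then $X^U\to Y$ is an $\Hh$-cover. Consequently, if finitely many maps are $\Hh$-covers, so is their sum.
\end{lem}
\begin{proof}
Assume $Y=1$. Given $f$ and $x$, let $j$ be the closed inclusion complementary to $x^*U$. Then $f_*x^*(X^U)\cong(fj)_*(xj)^*X$. This covers $1$, because $fj\in\Hh$ and $xj$ factors through the complement of $U$. For the second claim, note that the sum of an $\Hh$-cover and an identity is of the form just treated.
\end{proof}

\section{From formulas to clones: a syntax for every logic}\label{sec:clones}

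We now attach a class of clones to each logic (Theorem \ref{syntax}) and determine which classes occur (Theorem \ref{classification}).

\subsection{The clone of a formula}

For a set $I$, let $\Fin_I$ be the category of nonempty finite $I$-sorted sets, replaced by a skeleton when size matters. An \emph{$I$-sorted clone} $V$ consists of sets $V_j(S)$ of operations with variables $S\in\Fin_I$ and output sort $j\in I$, together with projections and substitution satisfying the usual laws. Renaming variables makes each $V_j$ a functor $\Fin_I\to\Set$.

\begin{defn}
A \emph{$V$-cover} is a jointly epic family $(X_i\to Y)_{i\in I}$ in a topos $\E$ that carries a $V$-algebra structure in $\E/Y$. A logic $\Hh$ \emph{admits} $V$ if every $V$-cover is an $\Hh$-cover.
\end{defn}

The free algebras form a $V$-cover $(V_i\to1)$ in $[\Fin_I,\Set]$, which we call the \emph{free $V$-cover}.

\begin{lem}\label{free}
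A logic $\Hh$ admits $V$ iff the free $V$-cover is an $\Hh$-cover.
\end{lem}
\begin{proof}
The topos $[\Fin_I,\Set]$ is the open subtopos of the classifier of $I$-indexed families on which the generic family covers $1$. So a $V$-cover $(X_i\to Y)$ gives a morphism $\E/Y\to[\Fin_I,\Set]$. Its inverse image sends $V_j$ to $\int^SV_j(S)\times X^S$, where $X^S$ is the product over $Y$ of the $X_i$ listed by $S$. This object maps to $X_j$ by evaluation.
\end{proof}

Let $\varphi\subseteq a$ be the union of the images of maps $b_i\to a$ in $\C$, for $i\in I$. The \emph{clone of witnesses} of this presentation is
\[\Pol(b)_j(S)=(\C/a)(b^S,b_j),\]
where the product $b^S$ is taken in $\C/a$.

\begin{thm}[Syntax]\label{syntax}
For a logic $\Hh$ and a formula $\varphi$ as above, the following are equivalent:
\begin{enumerate}
\item $\varphi$ belongs to $\Hh$;
\item $\Hh$ admits $\Pol(b)$;
\item $(b_i)$ is an algebra in $\C/a$ for some clone admitted by $\Hh$.
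\end{enumerate}
Every clone $V$ is the clone of witnesses of a formula $\varphi_V$.
\end{thm}
\begin{proof}
Testing on $S\mapsto b^S\in\C/\varphi$ produces the free $\Pol(b)$-cover, so (1) implies (2) by Lemma \ref{free}. Clearly (2) implies (3). If $(b_i)$ is a $V$-algebra over $a$, then $(b_i\to\varphi)$ is a $V$-cover. So (3) implies (1) by Proposition \ref{criterion}.

For the last claim, let $\C$ be the opposite of the category of finitely presented $V$-algebras. Take $a=1$, and let $b_i$ be the free algebra on one generator of sort $i$.
\end{proof}

\begin{rem}[Syntactic reformulation]
The fragment of $\Hh$ is thus given by one formation rule. For essentially algebraic $\psi_i$, one may form $\bigvee_i\exists y_i.\psi_i(x,y_i)$ after defining operations on the witnesses, with parameter $x$, and proving the identities of an admitted clone.
\end{rem}

\begin{exa}
The clone $P$ of projections gives the unrestricted quantifier. The identity $y=y'$ gives unique existence, which every logic admits. In the theory of categories, the witnesses of ``$x$ and $x'$ are isomorphic'' carry the Maltsev operation $fg^{-1}h$. In the theory of rings, the witnesses of $\exists y.\,xy=x'$ carry all affine combinations with integer coefficients.
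\end{exa}

\subsection{Saturated classes of clones}

Fix an infinite cardinal $\kappa$. A category or clone is \emph{$\kappa$-sized} if, up to equivalence, it has at most $\kappa$ arrows or operations. The \emph{$\kappa$-fragment} of a logic is the restriction of its fragment to $\kappa$-sized categories. A fragment is determined by its $\kappa$-fragments as $\kappa$ varies.

\begin{defn}
Let $\V$ be a class of $\kappa$-sized clones. A \emph{$\V$-cover} is a $V$-cover for some $V\in\V$. The \emph{$\V$-derivable} families in a topos form the least class that contains the isomorphisms and the $\V$-covers, is closed under composition, and contains each family refined by one of its members. We call $\V$ \emph{saturated} if it contains every $\kappa$-sized clone whose free cover is $\V$-derivable.
\end{defn}

By induction, derivable families are stable under pullback. Let $\Hh_\V$ be the class of morphisms whose direct image sends $\V$-covers to jointly epic families. It is closed under slices. It admits every member of $\V$, since inverse images preserve $\V$-covers.

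\begin{prop}[Completeness]\label{complete}
The logic $\Hh_\V$ admits a $\kappa$-sized clone $V$ iff the free $V$-cover is $\V$-derivable.
\end{prop}
\begin{proof}
Derivable families are $\Hh_\V$-covers, which gives one direction. For the other, put $\E=[\Fin_I,\Set]$, where $I$ is the set of sorts of $V$. Let $\mc S\subseteq\E$ be the essentially small lex subcategory of functors whose values have at most $\kappa$ elements. Let $J$ be the topology generated by the $\V$-covers in $\mc S$. The inclusion is lex and sends these covers to jointly epic families. It therefore defines $f:\E\to\mathsf{Sh}(\mc S,J)$ with $f_*X=\E(-,X)$.

We claim that $f\in\Hh_\V$. Given a $\V$-cover $(X_j\to Y)$ and a map $Z\to Y$ with $Z\in\mc S$, pull the cover back to $Z$. Choose one preimage of each element of $Z$, and close these elements under the operations and the action of $\Fin_I$. The result is a $\V$-cover of $Z$ in $\mc S$ whose members map to the $X_j$ over $Y$. Hence $(f_*X_j\to f_*Y)$ is locally surjective.

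If $\Hh_\V$ admits $V$, it follows that the $f_*V_i$ cover $1$. So the free $V$-cover is refined by a $J$-covering sieve. The derivable sieves form a topology on $\mc S$ containing the generators of $J$, so this sieve is derivable.
\end{proof}

\begin{thm}[Classification of fragments]\label{classification}
Sending a logic to the $\kappa$-sized clones that it admits induces an order isomorphism between $\kappa$-fragments and saturated classes.
\end{thm}
\begin{proof}
A formula over a $\kappa$-sized category has a $\kappa$-sized clone of witnesses, and $\varphi_V$ lives over a $\kappa$-sized category when $V$ is $\kappa$-sized. So Theorem \ref{syntax} gives an order embedding. Its values are saturated by Lemma \ref{free}, and every saturated class is a value by Proposition \ref{complete}.
\end{proof}

\section{Fragments of coherent logic and Maltsev conditions}\label{sec:coherent}

A presheaf $W$ on $\C$ is \emph{coherent} if it is covered by finitely many representables, and so is each $a\times_Wb$ with $a,b$ representable. We call $\Hh$ \emph{subcoherent} if $\T^\Hh$ contains only coherent objects. Let $\Hh_{\mathrm{flat}}$ be the logic of morphisms whose direct image preserves epimorphisms and finite sums. Its doctrine is the pretopos completion, that is, it consists exactly of the coherent objects \cite{DLY25}. Hence every logic containing $\Hh_{\mathrm{flat}}$ is subcoherent.

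\subsection{Minions}

In this subsection clones are one-sorted, and $\Fin$ is the category of nonempty finite sets. A \emph{minion} is a functor $M:\Fin\to\Set$, and a \emph{minion homomorphism} is a natural transformation. A \emph{constant} of $M$ is a homomorphism $1\to M$. Equivalently, it is an element $m\in M(1)$ satisfying $m(x)=m(y)$.

A \emph{presentation} of $m\in M(S)$ is a pair consisting of $n\in M(T)$ and $u:T\to S$ with $u\cdot n=m$. For a clone $V$, define the minion
\[(M\ltimes V)(S)=\coprod_{m\in M(S)}\bigl(\text{the free $V$-algebra on the presentations of }m\bigr).\]
A map $v:S\to S'$ acts on generators by $(n,u)\mapsto(n,vu)$.

\begin{defn}
A \emph{$\V$-tower} is a minion $(\cdots(1\ltimes V_1)\ltimes\cdots)\ltimes V_n$ with $n\ge0$ and $V_k\in\V$. A class $\V$ of $\kappa$-sized clones is \emph{$\ltimes$-closed} if it contains every $\kappa$-sized clone that receives a minion homomorphism from a $\V$-tower.
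\end{defn}

\begin{lem}\label{tower}
For a minion $Z$, the map $Z\to1$ is $\V$-derivable iff some $\V$-tower maps to $Z$.
\end{lem}
\begin{proof}
Each $M\ltimes V\to M$ is a $V$-cover, which gives one direction. Conversely, by induction and pullback stability, every derivable family has a member through which a finite composite of $\V$-covers factors. So it suffices, given $M\to Y$ and a $V$-cover $X\to Y$, to find a map $M\ltimes V\to X$ over $Y$. For each $n\in M(T)$ choose a lift $\xi(n)\in X(T)$. Send $(n,u)$ to $u\cdot\xi(n)$, and extend to the free algebras.
\end{proof}

Let $\Bool$ be the clone of idempotent operations on $\{0,1\}$. The next observation is well known for clones on finite sets (cf.\ \cite{VZ}).

\begin{lem}\label{boolean}
A minion $M$ without constants maps to $\Bool$.
\end{lem}
\begin{proof}
The two maps $1\to\{0,1\}$ send $M(1)$ to disjoint subsets of $M(\{0,1\})$. Indeed, $m(0)=m'(1)$ gives $m=m'$ on identifying the variables, and then $m$ is a constant. Choose $c:M(\{0,1\})\to\{0,1\}$ with value $0$ on the first subset and $1$ on the second. Send $m\in M(S)$ to the operation $u\mapsto c(u\cdot m)$ on $\{0,1\}^S$.
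\end{proof}

\begin{defn}
A logic is \emph{quantifier-free} if it does not admit $\Bool$.
\end{defn}

By Lemmas \ref{free} and \ref{boolean}, this means that every minion $M$ for which $M\to1$ is an $\Hh$-cover has a constant. If $\im(b\to a)$ belongs to such a logic, a constant of $\Pol(b)$ splits $b\to\im b$. Then $\im b$ is representable, which explains the name.

\begin{exa}\label{examples}
We shall adjoin the following topoi. Here $\B K$ is the topos of $K$-sets.
\begin{enumerate}
\item For $\Set\times\Set$, the functor $\Gamma$ preserves epimorphisms, $0$ and directed unions, but not binary unions or sums.
\item For the degenerate topos, $\Gamma$ preserves all nonempty covers, but not $0$.
\item For $\B\mathbb Q$, it preserves all unions, but does not admit $\Bool$. An element of the free $\Bool$-algebra on $\mathbb Q$ depends on a finite nonempty set of variables, so it is not fixed by all translations.
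\item Let $K$ be a finite group. Call an element of $M(K)$ \emph{$K$-symmetric} if it is fixed by left translation of the variables. Then $\B K$ admits $V$ iff $V$ has a $K$-symmetric operation $t$. Necessity follows from the free algebra on $K$. For sufficiency, $t((kx)_{k\in K})$ is a fixed point for each element $x$.
\end{enumerate}
\end{exa}

\subsection{The lattice of coherent fragments}

\begin{thm}\label{coherent}
Let $\varphi=\im b_1\cup\dots\cup\im b_n$ be an irredundant union. Then $\varphi$ belongs to a logic $\Hh$ iff
\begin{enumerate}
\item $\Hh$ has falsum, in case $n=0$;
\item $\Hh$ has disjunction, in case $n\ge2$;
\item $\Hh$ admits each one-sorted clone $\Pol(b_i)$.
\end{enumerate}
This identifies the poset of $\kappa$-fragments of subcoherent logics with the product of $\{0,1\}^2$ and the poset of $\ltimes$-closed classes.
\end{thm}
\begin{proof}
The conditions are sufficient because covers compose. For necessity, (1) is the definition of falsum. By irredundancy there is no map $b_i\to b_j$ in $\C/\varphi$ for $i\ne j$. So Lemma \ref{span}, applied to $b_1\leftarrow b_1\times_ab_2\to b_2$, gives (2). Testing on $S\mapsto b_i^S$ gives a cover consisting of $\Pol(b_i)$ and empty minions, whence (3).

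The one-sorted $\kappa$-sized clones admitted by $\Hh$ form a $\ltimes$-closed class by Lemma \ref{tower}. It remains to realise every $\ltimes$-closed class $\V$ by a subcoherent logic with falsum and disjunction. Either connective can then be removed by adjoining a topos from Example \ref{examples}(1) or (2).

If $\V$ consists of the clones with a constant, adjoin $\B\mathbb Q$ to $\Hh_{\mathrm{flat}}$. Otherwise $\Bool\in\V$ by Lemma \ref{boolean}. Let $\V'$ consist of $\V$ and the clones of witnesses of $\bot$ and $p\vee q$. The new covers are the empty cover of $0$ and the covers $\{U,U'\}$ of $U\cup U'$. Thus $\Hh_{\V'}$ contains $\Hh_{\mathrm{flat}}$ and has both connectives.

We claim that each $\V'$-derivable family has a finite subfamily for which $\coprod X_i\to Y$ is $\V$-derivable. This holds for the generators. In particular, $U+U'\to U\cup U'$ is a $\Bool$-cover, since its fibres are inhabited subsets of $\{0,1\}$. The property clearly passes to refined families. It passes to composites because finite sums of $\V$-derivable maps are $\V$-derivable, as the sum of a $V$-cover and an identity is a $V$-cover. By Proposition \ref{complete} and Lemma \ref{tower}, the one-sorted $\kappa$-sized clones admitted by $\Hh_{\V'}$ are therefore exactly those of $\V$.
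\end{proof}

\begin{rem}[The range of the interpolation theorem]
A $\ltimes$-closed class containing $P$ contains all $\kappa$-sized clones. So the interval between regular and coherent logic, to which the main theorem of \cite{DLY26} applies, contains four fragments. The situation below regular logic is very different.
\end{rem}

\begin{cor}\label{count}
Exactly $2^{2^{\aleph_0}}$ $\aleph_0$-fragments are contained in regular logic.
\end{cor}
\begin{proof}
There are $2^{\aleph_0}$ countable clones, which gives the upper bound. For a filter $\mathfrak F$ on the set of primes, let
\[\V_{\mathfrak F}=\{V\mid\{p\mid V\text{ has a $\mathbb Z/p$-symmetric operation}\}\in\mathfrak F\}.\]
Intersections and directed unions of $\ltimes$-closed classes are $\ltimes$-closed, so $\V_{\mathfrak F}$ is $\ltimes$-closed by Example \ref{examples}(4). The clone of affine combinations over $\mathbb Z[1/p\mid p\in A]$ lies in $\V_{\mathfrak F}$ iff $A\in\mathfrak F$. Hence the $2^{2^{\aleph_0}}$ filters give distinct classes.
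\end{proof}

\begin{cor}[A dichotomy]\label{csp}
Let $(V_j)$ be a family of clones on nonempty finite sets. The least fragment containing all the $\varphi_{V_j}$ is regular logic iff some $V_j$ has a minion homomorphism to $P$.
\end{cor}
\begin{proof}
One direction is Lemma \ref{free}. A clone on a finite set $A$ with no minion homomorphism to $P$ has a $\mathbb Z/p$-symmetric operation for every prime $p>|A|$. This is the cyclic term theorem of \cite{BK}, combined with the reduction to idempotent clones in \cite{BOP}. So if no $V_j$ maps to $P$, they all lie in $\V_{\mathfrak F}$ for the cofinite filter, and $P$ does not.
\end{proof}

For the polymorphism clone of a finite relational structure, the same condition separates the NP-complete from the polynomial-time cases in the constraint satisfaction dichotomy \cite{Bulatov,Zhuk}.

\section{Directed disjunctions and finite simple groups}\label{sec:directed}

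With directed disjunctions, only the finite symmetries of the witnesses matter. No cardinal bound is needed in this section.

\subsection{Reduction to finite groups}

In this subsection $\Hh$ is a connected logic that admits $\Bool$.

\begin{lem}\label{strata}
A map that is an $\Hh$-cover on each stratum of a finite chain is an $\Hh$-cover.
\end{lem}
\begin{proof}
By induction it suffices to treat a map $X\to1$ that is an $\Hh$-cover both over and off $U$. By Lemma \ref{glue}, $X^U\to1$ is an $\Hh$-cover. The map $X\to X^U$ is epic, so the free $\Bool$-algebra $F$ on it, formed over $X^U$, is an $\Hh$-cover of $X^U$.

The unit $X\to F$ is monic, being an inverse image of $P\hookrightarrow\Bool$. It is invertible off $U$, because $\Bool(1)=1$. Hence $F=X\cup Z$ with $Z=F\times U$, and $X+Z\to F$ is a $\Bool$-cover. Finally, $Z\times X\to Z$ is a pullback of the $\Hh$-cover $U\times X\to U$. So
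\[X+(Z\times X)\to X+Z\to F\to X^U\to1\]
is a composite of $\Hh$-covers, and it factors through $X$.
\end{proof}

Let $\mc K_0$ be the class of finite groups $K$ such that every $\Hh$-cover $X\to1$ in $\B K$ has a fixed point. It contains the trivial group.

\begin{lem}\label{gsets}
Let $G$ be a finite group and $X$ a $G$-set. If every subgroup of $G$ that lies in $\mc K_0$ fixes a point of $X$, then $X\to1$ is an $\Hh$-cover.
\end{lem}
\begin{proof}
We use induction on $|G|$. If $G\in\mc K_0$, the map is split. Otherwise some $\Hh$-cover of $1$ has no fixed point. It maps to the sum of the $G/L$ over the proper subgroups $L$, so this sum $\Hh$-covers $1$. Since $\B G/(G/L)\simeq\B L$, each $X\times G/L\to G/L$ is an $\Hh$-cover by induction. Take the sum of these maps and compose.
\end{proof}

Let $\Bool_n\subseteq\Bool$ be the subminion of operations that depend on at most $n$ variables. Then $\Bool_0$ is empty and $\Bool=\bigcup_n\Bool_n$.

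\begin{lem}\label{bounded}
Suppose that a minion $M$ has a $K$-symmetric element for every subgroup $K\le S_n$ in $\mc K_0$. Then $M\times\Bool_n\to\Bool_n$ is an $\Hh$-cover.
\end{lem}
\begin{proof}
By Lemma \ref{strata} we may work on one stratum of the chain $(\Bool_k)_{k\le n}$. This stratum is $[\I,\Set]$, where $\I$ is the category of pairs $(S,\beta)$ with $\beta\in\Bool(S)$ depending on exactly $k$ variables. Let $E(S,\beta)\subseteq S$ be the set of these variables.

Morphisms of $\I$ restrict to bijections between these sets. So $E$ is the inverse image of $\{1,\dots,k\}$ along a morphism $[\I,\Set]\to\B S_k$. The inverse image of the $S_k$-set $M(\{1,\dots,k\})$ is then $M\circ E$, which maps to $M$. This $S_k$-set satisfies the hypothesis of Lemma \ref{gsets}, because an orbit map $K\to\{1,\dots,k\}$ sends a $K$-symmetric element to a $K$-fixed point.
\end{proof}

\subsection{The classification and a completeness criterion}

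\begin{defn}
Let $\varphi$ be a formula and put $\D=\C/\varphi$. We call $\varphi$
\begin{itemize}
\item \emph{directed} if any two objects of $\D$ map to a common one;
\item \emph{determinate} if each $b\in\D$ has a map $b\to c$ in $\D$ that coequalises the projections $b\times b\rightrightarrows b$;
\item \emph{$K$-symmetric}, for a finite group $K$, if each $b\in\D$ has a $K$-invariant map $b^K\to c$ in $\D$.
\end{itemize}
A \emph{Serre class} is a nonempty class of finite groups closed under subgroups, quotients and extensions.
\end{defn}

By the Jordan--H\"older theorem, Serre classes correspond to sets of isomorphism types of finite simple groups that are closed under simple subquotients.

\begin{lem}\label{serre}
The groups $K$ for which a given formula is $K$-symmetric form a Serre class. If $\mc K$ is a Serre class and $G\notin\mc K$ is finite, then some one-sorted clone has a $K$-symmetric operation for every $K\in\mc K$, but no $G$-symmetric one.
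\end{lem}
\begin{proof}
For a subgroup $L\le K$, rename variables along an $L$-equivariant map $K\to L$. For a quotient, rename them along the quotient map. For a normal subgroup $N$ of $K$, choose invariant maps $s:b^N\to c$ and $t:c^{K/N}\to d$. The value $s((x_{kn})_{n\in N})$ depends only on the coset $kN$, and applying $t$ to these values gives a $K$-invariant map.

For the second claim, let $A$ be the sum of the $G/L$ with $L\in\mc K$, and take the clone of $G$-equivariant operations on $A$. A $G$-symmetric operation would produce a fixed point of $A$, and there is none. Now let $K\in\mc K$. The stabiliser in $G\times K$ of a tuple in $A^K$ is an extension of a subgroup of $K$ by a subgroup of a point stabiliser of $A$. So it lies in $\mc K$, and so does its image in $G$. Thus every stabiliser of the $G$-set $A^K/K$ fixes a point of $A$, and there is an equivariant map $A^K/K\to A$.
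\end{proof}

\begin{thm}\label{directed}
Let $\Hh$ have directed disjunctions. If $\Hh$ is not quantifier-free, there is a unique Serre class $\mc K$ such that a formula $\varphi$ belongs to $\Hh$ iff
\begin{enumerate}
\item $\varphi$ is nonempty or $\Hh$ has falsum;
\item $\varphi$ is directed or $\Hh$ has disjunction;
\item $\varphi$ is $K$-symmetric for every simple group $K\in\mc K$.
\end{enumerate}
If $\Hh$ is quantifier-free, the same holds with (3) replaced by ``$\varphi$ is determinate''. All combinations of these data occur, and they give distinct fragments.
\end{thm}
\begin{proof}
The empty formula belongs to $\Hh$ iff $\Hh$ has falsum, and it satisfies (2) and (3) vacuously. So let $\varphi$ be nonempty. By Lemma \ref{connected} we may assume that $\Hh$ is connected.

Condition (2) is necessary by Lemma \ref{span}, so assume it. Then the subobjects $\im b$, for $b\in\D=\C/\varphi$, form an $\Hh$-cover of $\varphi$: either they are directed, or we pass through their nonempty finite unions. For $b,c\in\D$ consider the minion $M_{b,c}(S)=\D(b^S,c)$. We claim that
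\begin{equation}\label{reduction}
\varphi\text{ belongs to }\Hh\iff(M_{b,c}\to1)_{c\in\D}\text{ is an $\Hh$-cover for every }b.
\end{equation}
One direction is Corollary \ref{test}. For the other, pull the cover back along the morphism classifying the inhabited object $b$ of $\psh(\C)/\im b$. The inverse image of $M_{b,c}$ maps to $c$ over $\varphi$ by evaluation. So $(c\to\varphi)_c$ is refined by a composite of $\Hh$-covers.

If $\Hh$ is quantifier-free, the right side of \eqref{reduction} holds iff $\coprod_cM_{b,c}$ has a constant for every $b$. This says that $\varphi$ is determinate.

Suppose now that $\Hh$ admits $\Bool$. If the right side of \eqref{reduction} holds, evaluate it at the $K$-set $K$. This shows that $\varphi$ is $K$-symmetric for all $K\in\mc K_0$.

Conversely, assume that it is, and fix $b$. The $\Bool_n$ form an $\Hh$-cover of $\Bool$, hence of $1$. For each $n$, some nonempty finite sum $M$ of the minions $M_{b,c}$ satisfies the hypothesis of Lemma \ref{bounded}, so $M\times\Bool_n\to\Bool_n$ is an $\Hh$-cover. By (2), either $M$ maps to a single $M_{b,c}$, or $M$ is $\Hh$-covered by its summands. This gives the right side of \eqref{reduction}. By Lemma \ref{serre}, the Serre class generated by $\mc K_0$ is the unique class with the stated property.

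To realise a Serre class $\mc K$ with both connectives, take the logic generated by the $\B K$ with $K\in\mc K$. For the associated connected logic we clearly have $\mc K\subseteq\mc K_0$. If $G\notin\mc K$, then the $G$-set $A$ from Lemma \ref{serre} has no fixed point. It is an $\Hh$-cover of $1$, since each homomorphism $K\to G$ with $K\in\mc K$ has its image in $\mc K$. So $\mc K_0=\mc K$. The quantifier-free case is realised by $\B\mathbb Q$. Either connective is removed by Example \ref{examples}(1) or (2). Finally, the data can be read off from the formulas $\bot$, $p\vee q$ and $\varphi_V$ with $V$ one-sorted.
\end{proof}

\begin{cor}[Completeness criterion]\label{post}
A class of formulas, together with directed disjunctions, generates the whole of geometric logic iff it contains an empty formula, a formula that is not directed, and, for each prime $p$, a formula that is not $\mathbb Z/p$-symmetric.
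\end{cor}
\begin{proof}
Every nontrivial Serre class contains some $\mathbb Z/p$, and determinate formulas are $K$-symmetric for all $K$. So every proper fragment in Theorem \ref{directed} is contained in that of the nonempty, the directed, or the $\mathbb Z/p$-symmetric formulas. These fragments are themselves proper.
\end{proof}

\begin{exa}[Cohomology detects choice]
Let $\E$ be a topos in which every open cover of $1$ has a finite subcover, and suppose that $H^1(\E,A)=0$ for all abelian groups $A$ in $\E$. Then every inhabited object of $\E$ has a global element (compare \cite{Blass}). Indeed, the logic generated by $\E$ has directed disjunctions and admits the clone of integral affine combinations. This clone has no constant and no $\mathbb Z/p$-symmetric operation. So $\mc K$ is trivial and $P$ is admitted.
\end{exa}

\section{From formulas to sorts: the quantifier-free doctrines}\label{sec:sorts}

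By Theorem \ref{coherent}, the quantifier-free subcoherent logics have only four fragments. We now list their doctrines.

\subsection{Gluing levels and torsors}

\begin{defn}
For a connected logic $\Hh$, let $\mc G(\Hh)$ be the class of finite groups $G$ such that every $G$-torsor $X\to Y$ is an $\Hh$-cover. Consider the following conditions on all maps $X\to Y$ that are invertible off a subobject $U\subseteq Y$.
\begin{itemize}
\item[$(N)$] The family $\{X\to Y,\ U\to Y\}$ is an $\Hh$-cover.
\item[$(N_2)$] If $X\times_YU\cong U+U$ over $U$, then $X\to Y$ is an $\Hh$-cover.
\end{itemize}
\end{defn}

The families in $(N)$ are the analogues of elementary Nisnevich covers.

\begin{lem}\label{invariants}
Let $\Hh$ be connected and have disjunction.
\begin{enumerate}
\item The doctrine $\T^\Hh$ determines $\mc G(\Hh)$, and determines whether $(N)$ and $(N_2)$ hold.
\item The class $\mc G(\Hh)$ is closed under subgroups and extensions.
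\item If $(N)$ holds, or if $\mc G(\Hh)$ contains a nontrivial group, then $(N_2)$ holds.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For each condition we give an essentially algebraic theory and a presheaf $W$.
\begin{itemize}
\item For $(N)$, take a span $X\leftarrow Z\to U$ with $Z\to X$ monic, and let $W$ be its pushout.
\item For $G$, take a $G$-object $X$ and a proposition $p$, with axioms $gx=x\vdash p$ for $g\ne1$ and $p\vdash x=x'$. Let $W=X/G$.
\item For $(N_2)$, take monomorphisms $u_0,u_1:Z\to X$ and a proposition $p$, with axioms $u_0z=u_1z'\vdash p$ and $p\vdash x=x'$. Let $W$ be their coequaliser.
\end{itemize}
We cover $W$ by $\{X,U\}$ in the first case and by $X$ in the others. The fibre products in Proposition \ref{criterion} are nonempty finite unions of representable subobjects. So $W\in\T^\Hh$ iff this cover is an $\Hh$-cover. Every instance of the condition is an inverse image of the cover, with $p$ interpreted as $0$. Conversely, in the first case the cover is an instance of the condition. In the other two it is an instance off $p$ and is invertible over $p$, so Lemma \ref{glue} applies.

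(2) For $L\le G$, the $G$-torsor induced from an $L$-torsor $X$ is a finite sum of copies of $X$. For a normal subgroup $L$, factor a $G$-torsor as $X\to X/L\to Y$.

(3) Take an instance of $(N_2)$ with $Y=1$. Since $U$ maps to $X$, condition $(N)$ suffices. Now let $1\ne k\in G\in\mc G(\Hh)$. Push out $G\times X$ along the map $G\times\{0,1\}\times U\to G\times U$ given by $(g,\varepsilon)\mapsto gk^\varepsilon$. The result is a $G$-torsor, and it is the union of $|G|$ subobjects isomorphic to $X$. Both claims are checked over and off $U$.
\end{proof}

\begin{thm}\label{doctrines}
The following is a list, without repetitions, of the doctrines of quantifier-free subcoherent logics $\Hh$.
\begin{enumerate}
\item Without disjunction there are three: the representables; the representables and $0$; the finite sums of representables.
\item With disjunction, choose whether $\Hh$ has falsum, and choose one of the following for $\Hh^c$:
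\begin{enumerate}
\item $(N_2)$ fails;
\item $(N_2)$ holds, $(N)$ fails, and $\mc G(\Hh^c)=\mc G$;
\item $(N)$ holds and $\mc G(\Hh^c)=\mc G$.
\end{enumerate}
Here $\mc G$ is any nonempty class of finite groups closed under subgroups and extensions.
\end{enumerate}
\end{thm}

\subsection{A Galois stratification}

Fix a connected, quantifier-free, subcoherent logic $\Hh$ and an object $W\in\T^\Hh(\C)$. We work in $\E=\psh(\D)$, where $\D=\C/W$. The category $\D$ is connected and has finite connected limits. Choose a minimal family $a_1,\dots,a_n$ of representables covering $1$, so that there is no map $a_i\to a_j$ for $i\ne j$. Put $A=\coprod_ia_i$.

Call a subobject \emph{cyclic} if it is the image of a representable. A cyclic subobject of a union lies in one of the members. Since $W$ is coherent, a product $b\times c$ of representables in $\E$ is the union of finitely many maximal cyclic subobjects, its \emph{components}. Cyclic relations between representables are closed under composition, intersection and preimage, as these operations use only connected limits.

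The reflexive cyclic relations on $b\in\D$ are closed under composition and converse, so they are directed. They therefore all lie in one component $E_b$ of $b\times b$. This is the largest reflexive cyclic relation, and it is an equivalence relation. Put $\bar b=b/E_b$. Every map $\bar b\to a$ with $a\in\D$ is monic, because $b\times_ab$ is reflexive and cyclic.

Choose $r\in\D$ covering $E_b$, and a lift $\sigma:b\to r$ of the diagonal. For $S\in\Fin$, let $b^{[S]}\in\D$ be the object of tuples $(x_s)_{s\in S}$ in $b$, equipped with elements $\rho_{st}$ of $r$ over $(x_s,x_t)$ such that $\rho_{ss}=\sigma x_s$. This is contravariant in $S$. We have $b^{[1]}=b$, and $b^{[2]}$ covers $E_b$. So the constants of the minion $\D(b^{[-]},a)$ are the maps $\bar b\to a$.

\begin{lem}\label{constant}
For every $b\in\D$ there is a map $\bar b\to A$.
\end{lem}
\begin{proof}
Testing on $b^{[-]}$ shows that $\coprod_i\D(b^{[-]},a_i)\to1$ is an $\Hh$-cover. Since $\Hh$ is quantifier-free, this minion has a constant.
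\end{proof}

The finite unions of supports of representables form a distributive lattice $\mc L$ of subterminal objects. Given a prime filter $\mathfrak p$ of $\mc L$, call a finitely generated object \emph{live} if its support lies in $\mathfrak p$, and \emph{dead} otherwise.

\begin{lem}\label{galois}
For each $\mathfrak p$ there are a live $b\in\D$, a dead $U\in\mc L$ and a finite group $G$ acting faithfully on $\bar b$, such that $\bar b\to\supp b$ is a $G$-torsor off $U$. Given finitely many live cyclic subobjects of $\bar b$, one can change $b$ so that $\bar b$ is replaced by a $G$-invariant subobject of all of them.
\end{lem}
\begin{proof}
For $b'\to b$ in $\D$, each live component of $b'\times b'$ is the preimage of a live component of $b\times b$. Choose a live $b$ for which $b\times b$ has the fewest live components. Then:
\begin{quote}
$(\dagger)$ for every $b'\to b$ with $b'$ live, the preimages of the live components of $b\times b$ are distinct live components of $b'\times b'$.
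\end{quote}
In particular $E_{b'}$ is the preimage of $E_b$, so $\bar b'\to\bar b$ is monic.

By maximality, a live component $R$ satisfies $E_bRE_b=R$, so we regard it as a relation on $\bar b$. If $d\in\D$ covers $R$, both projections embed $\bar d$ in $\bar b$. Thus $R$ is a partial bijection.

By $(\dagger)$, the domain of $R$ has live intersection with every live cyclic subobject of $\bar b$. Hence any composite of live components is live, and it lies in a live component. If $R\cap R'$ is live, then $R$ and $R'$ agree on its domain, so $R=R'$ by $(\dagger)$. The live components therefore form a finite group $G$, in which $gh$ is the unique component containing $g\circ h$.

The intersection $e$ of all their domains is cyclic and live. If $x\in e$, then $gx$ lies in the domain of $(hg)\circ g^{-1}\subseteq h$ for every $h$. So $G$ acts on $e$. Replace $b$ by a representable $b'\to b$ covering $e$, so that $\bar b'=e$. The action is faithful by $(\dagger)$. Let $U$ be the union of the supports of the dead components and of the intersections of distinct live ones. Then $U$ is dead, and $G\times\bar b\to\bar b\times\bar b$ is invertible off $U$.

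For the last claim, let $u,u'\subseteq\bar b$ be live and cyclic. Since $u\times u'$ is live, so is $v=u\cap g^{-1}u'$ for some $g\in G$. By $(\dagger)$, $v\cap g^{-1}v$ is live, and $g$ maps it into $u\cap u'$. So live cyclic subobjects are closed under intersection. Intersect all the translates of the given ones, and cover the result by a representable over $b$.
\end{proof}

\begin{lem}\label{group}
The group $G$ of Lemma \ref{galois} lies in $\mc G(\Hh)$.
\end{lem}
\begin{proof}
Let $r_g\in\D$ cover the component of $b\times b$ corresponding to $g$. Let $c\in\D$ be the object of tuples $(x_g)_{g\in G}$ in $b$, equipped for all $g,h$ with an element of $r_{h^{-1}g}$ over $(x_g,x_h)$. Thus $\bar x_g=g^{-1}\bar x_1$. The group $G$ acts on $c$ by left translation of the indices, and $x_1:c\to b$ is epic. By Corollary \ref{test}, the $G$-set $\coprod_i\D(c,a_i)$ is an $\Hh$-cover of $1$ in $\B G$.

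This $G$-set is free. Suppose that $k$ fixes $t:c\to a_i$. The image of $c\times_{a_i}c$ under $x_1\times x_1$ is reflexive and cyclic, so it lies in $E_b$. Hence $\bar x_1=\bar x_k=k^{-1}\bar x_1$, and $k=1$ by faithfulness. A free $G$-set maps to $G$, so the generic torsor is an $\Hh$-cover.
\end{proof}

\begin{lem}\label{unramified}
Suppose that $\Hh$ has disjunction and that $(N)$ fails. Then the $a_i$ can be chosen so that every map $b\to a_i$ in $\D$ factors through $\bar b$. With this choice, each component of $b\times a_i$ is the graph of a partial map from $\bar b$ to $a_i$.
\end{lem}
\begin{proof}
Put $a=a_i$. We first show that for every $g:b\to a$ there is an $h:a\to a$ such that $hg$ factors through $\bar b$. Suppose that $g$ is a counterexample.

Let $\I$ be $\Fin$ with a new object $*$, where $\I(*,S)=S$ and the only arrow into $*$ is the identity. Put $X_0=\I(*,-)$, and let $U_0\subseteq1$ be empty exactly at $*$. Test on the diagram $F$ with $F(*)=a$ and $F(S)=b^{[S]}$, in which $s:*\to S$ is sent to $gx_s$. For $j\ne i$, the functor $\D(F-,a_j)$ maps to $U_0$.

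Split $\D(F-,a)$ as $X'+X''$, where $X''$ consists of the maps $b^{[S]}\to a$ whose restriction to the diagonal $b$ factors through $\bar b$. The complement $X'$ contains all the elements at $*$, and it is a subfunctor by the choice of $g$. By disjunction, $\{X',U_0\}$ is an $\Hh$-cover of $1$.

The restriction of $X'$ to $\Fin$ has no constants, so it maps to $\Bool$. Since $\Bool(1)=1$, this homomorphism sends each $hgx_s$ to the projection onto $s$. It therefore extends to a map from $X'$ to the free $\Bool$-algebra on $X_0$. That algebra is the union of $X_0$ and of its part over $U_0$. Hence $\{X_0,U_0\}$ is an $\Hh$-cover of $1$.

Now let $X$ be an inhabited object of any topos, with $X\to1$ invertible off $U$. The functor $*\mapsto X$, $S\mapsto X^S\times U$ on $\I\op$ is flat. Indeed, it is representable off $U$, and over $U$ it comes from the point of $[\Fin,\Set]$ that classifies $X$. The corresponding inverse image sends $X_0$ to $X$ and $U_0$ to $U$, so $\{X,U\}$ is an $\Hh$-cover. If $X$ is not inhabited, apply this to $X+U$ and use disjunction. So $(N)$ holds, a contradiction.

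Let $(p_j,q_j):d_j\to a\times a$ cover the components. Applying the first step repeatedly gives a single $h$ such that every $hq_j$ factors through $\bar d_j$. The kernel pair of $p_j$ lies in $E_{d_j}$. Therefore:
\begin{quote}
if two maps $(x,y)$ and $(x,y')$ from a representable land in the same component of $a\times a$, then $hy=hy'$.
\end{quote}
This has two consequences. First, the image of $E_b$ under any $g:b\to a$ is cyclic, so it lies in one component. Since $E_b$ is reflexive, $hg$ factors through $\bar b$. Second, there are only finitely many maps $ht$ with $t:a\to a$, so some positive power of $h$ is idempotent. Replacing $a$ by the splitting of this idempotent proves the first claim.

If $d$ covers a component of $b\times a_i$, then $d\times_bd\subseteq E_d$, so the component is single-valued. By maximality it is saturated under $E_b$.
\end{proof}

\begin{prop}[Stratification]\label{stratification}
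There is a finite chain in $\mc L$ such that, on each stratum, $A$ receives a map from a torsor under a group in $\mc G(\Hh)$. In the situation of Lemma \ref{unramified}, we can arrange that on each stratum $A$ is a nonempty finite sum of copies of such a torsor.
\end{prop}
\begin{proof}
For each $\mathfrak p$, Lemmas \ref{constant}--\ref{group} give the first conclusion on the locally closed part $\supp b\setminus U$.

For the second conclusion, consider the partial maps $\bar b\rightharpoonup a_i$ given by the components of $b\times a_i$. Shrink $\bar b$ into all their live domains, and into all the live subobjects on which two of them agree. The live partial maps are now total, they exhaust the set $\Phi=\E(\bar b,A)$, and distinct ones agree only on a dead subobject. After enlarging $U$, evaluation $\Phi\times\bar b\to A\times\bar b$ is invertible off $U$. So $A\cong(\Phi\times\bar b)/G$ on $\supp b\setminus U$. The members of $\Phi$ are monic, so $G$ acts freely on $\Phi$, and $A$ is a sum of $|\Phi/G|$ copies of $\bar b$ there.

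These locally closed parts define a clopen cover of the Priestley space of $\mc L$, so finitely many of them suffice. Take a maximal chain in the finite bounded sublattice generated by the corresponding $\supp b$ and $U$. Each of its strata lies in one of the chosen parts.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem \ref{doctrines}]
\emph{Reduction to connected logics.} Let $W$ have $m$ connected components. If $W\in\T^\Hh(\C)$, then $\T^\Hh(\C)$ contains the constant presheaf $m$, which is the left Kan extension of $W$ along the constant functor at $1$. It then contains the components, which are the fibres of $W\to m$. Conversely, a direct image that preserves $m$ preserves $m$-fold sums, and for $m\ge2$ it preserves all finite sums. So $\T^\Hh$ is determined by $\T^{\Hh^c}$, by falsum, and by whether finite sums are preserved. In the presence of disjunction the last two conditions are equivalent.

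Now let $\Hh$ be connected, and let $W$, $\D$, $a_i$ and $A$ be as in the previous subsection. Any two objects of $\D$ are joined by a span, since $\D$ is connected and has pullbacks. By Theorem \ref{coherent}, the formulas $a_i\times_Wa_j$ are thus nonempty finite unions of representable subobjects.

\emph{Without disjunction.} Lemma \ref{span} gives $n=1$, and $a_1\times_Wa_1$ is representable by Theorem \ref{coherent}. So $\bar a_1=1$ in $\E$. By Lemma \ref{constant}, $W$ is a retract of $a_1$, hence representable.

\emph{With disjunction.} Let $\Hh'$ be a connected logic with disjunction and with the same invariants as $\Hh$. We show that $W\in\T^{\Hh'}(\C)$. By Proposition \ref{criterion} and disjunction, it suffices to show that $A\to1$ is an $\Hh'$-cover in $\E$.

In case (c), $A\to1$ is an $\Hh'$-cover on each stratum, by Proposition \ref{stratification}. Suppose that a map $X\to1$ is an $\Hh'$-cover over and off $U$. Then $X^U$ covers $1$ by Lemma \ref{glue}, the family $\{X,U\}$ covers $X^U$ by $(N)$, and $X\times U$ covers $U$. So $X\to1$ is an $\Hh'$-cover, and we conclude by induction on the chain.

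In case (b), use the second part of Proposition \ref{stratification}, and let $U$ be the open stratum. By induction on the chain and Lemma \ref{glue}, $A^U\to1$ is an $\Hh'$-cover. Over $U$ we have $A\cong F\times e$, with $F$ a nonempty finite set and $e$ a torsor under some $G\in\mc G$. Collapsing $e$ factors $A\to A^U$ into two maps that are invertible off $U$. Over $U$, one has constant fibre $F$ and the other is a $G$-torsor. After slicing, it remains to treat two kinds of map $X\to1$ that are invertible off $U$.
\begin{itemize}
\item Suppose that $X\times U\cong F\times U$. Embed $F$ in $\{0,1\}^m$ and push out along the coordinates. This gives instances $X_1,\dots,X_m$ of $(N_2)$, so their product covers $1$. The product is the union of $X$ and of its part over $U$, and $U$ maps to $X$.
\item Suppose that $X\times U\to U$ is a $G$-torsor. Push out $G\times X$ along the action $G\times X\times U\to X\times U$. The result is a $G$-torsor over $1$, and it is the union of $|G|$ copies of $X$.
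\end{itemize}
In both cases $X\to1$ is an $\Hh'$-cover, by disjunction.

In case (a), Lemma \ref{invariants} shows that $(N)$ fails and that $\mc G(\Hh)$ is trivial. Choose the $a_i$ as in Lemma \ref{unramified}, and put $a=a_i$. Then $\bar a=a$, so the endomorphisms of $a$ are monic. There are finitely many, as each component of $a\times a$ contains at most one graph. They therefore form a finite group. Testing on this group shows that it lies in $\mc G(\Hh)$, so it is trivial.

Suppose that there are distinct maps $g_0,g_1:b\to a$, and test on this parallel pair, with $\I=(*\rightrightarrows o)$. Every $\D(F-,a_j)$ maps to $\I(*,-)$, so $\I(*,-)\to1$ is an $\Hh$-cover. Each instance $(X,U)$ of $(N_2)$ is an inverse image of this map, through the flat functor $*\mapsto X$, $o\mapsto U$. This contradicts the failure of $(N_2)$. So the $a_i$ are subterminal in $\E$, and they form an $\Hh'$-cover by disjunction.

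\emph{Existence and distinctness.} By Lemma \ref{invariants}, the invariants of a logic with disjunction appear in (2), and different entries give different doctrines. To realise them, start from $\Hh_{\mathrm{flat}}$ with $\B\mathbb Q$ adjoined. This logic is subcoherent and quantifier-free. Flat morphisms and closed inclusions preserve nonempty finite covers. So each condition need only be checked for global sections in the adjoined topoi and their closed subtopoi.

For (c), adjoin $\B K$ for every finite group $K$ with no nontrivial homomorphism to a member of $\mc G$. These topoi and $\B\mathbb Q$ are two-valued, so $(N)$ holds. Their torsors under members of $\mc G$ are trivial. If $G\notin\mc G$, take a minimal subgroup $K\le G$ outside $\mc G$. By closure under subgroups and extensions, $\B K$ has been adjoined, and $G$ is a nontrivial torsor in it.

For (b), adjoin also the topos of functions $X_*\to X_o$ from a set to a $\mathbb Q$-set. Its subterminals form a three-element chain, and its only proper nondegenerate closed subtopos is $\Set$. Every inhabited object with $X_o$ finite has a global element, so $(N_2)$ and $\mc G$ are retained. The object $1\to\mathbb Q$ violates $(N)$.

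For (a), adjoin $[*\rightrightarrows o,\Set]$. Its subterminals also form a chain, and it violates $(N_2)$.

For (1), adjoin the topos of cospans of sets. Its global sections functor preserves sums but not unions. Adjoining $\Set\times\Set$ then removes sums and keeps falsum.

All these logics have falsum, and adjoining the degenerate topos removes it.
\end{proof}

\end{document}
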